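\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rk}{\operatorname{rank}}
\begin{document}

\title{WHICH NEUTRINO FLAVORS CAN BE ABSENT\\ FROM A REGION OF SPACE?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flavor wave functions of $N$ mixed Dirac or Majorana fields with distinct masses are studied for arbitrary normalizable states. One integer, computed from the ranks of submatrices of the mixing matrices, decides whether a given set of flavors can be absent at a fixed time from all of space, from the exterior of a ball, or from no open region at all. With two mixed flavors there are states whose flavor is exactly pure outside an arbitrarily small ball. With three flavors and the observed mixing, no state has a pure flavor in any open region. For $N$ generically mixed flavors at least $N/2$ are present in every open region, and this bound is optimal. The least wrong-flavor probability compatible with a given momentum distribution is also obtained in closed form.
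\end{abstract}

\section{Introduction}

The subject of this paper is the Lagrangian
\[
{\cal L}=\bar\psi_L\, i\gamma\cdot\partial\,\psi_L+\bar\psi_R\, i\gamma\cdot\partial\,\psi_R
-\bar\psi_L M\psi_R-\bar\psi_R M^\dagger\psi_L , \tag{1.1}
\]
where $\psi$ is a column of $N$ flavor fields and $M$ is a complex mass matrix. The Majorana case is obtained by setting $\psi_R=\psi_L^c$, taking $M$ symmetric and halving ${\cal L}$. Sassaroli \cite{Sas} studied $N=2$, with diagonal masses $m_e,m_\mu$ and an off-diagonal coupling $\delta$. From superpositions of plane waves with a common momentum she concluded that the flavor is mixed at every space-time point, and becomes pure only in the ultra-relativistic limit.

We determine exactly when such a statement holds for general states. The answer is a necessary and sufficient rank condition, valid for any $N$ and any set of flavors. It shows that the two-flavor conclusion does not extend to wave packets: the muon wave function can vanish identically outside a small ball. A third mass removes this freedom. If a flavor contains three or more mass eigenstates, then no state, at any energy, has that flavor alone in any open region of space, even for one instant.

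Other obstructions to pure flavor are well known. Giunti, Kim and Lee \cite{GKL} found that weak states form a Fock space only approximately, and Blasone and Vitiello \cite{BV} found that the flavor and mass representations are inequivalent. The status of flavor states is still debated \cite{Deb}. Closest to our problem is the work on Dirac wave packets \cite{BGN}, according to which one must accept either negative-energy components or an initial flavor violation. Nishi \cite{Nis} computed the flavor violation in specific decays. These results concern flavor in the whole of space, or particular states. To our knowledge the local question has not been settled before.

If a flavor wave function vanishes in a region during a whole time interval, the Reeh--Schlieder argument \cite{RS} makes it vanish everywhere. At a single time, fields of different mass can cancel, and a different tool is needed. Ours is Lemma 1 below. It extends the anti-locality of $(m^2-\nabla^2)^{1/2}$, whose proof by analytic continuation we build on \cite{SG}, to products of such roots with different masses. Related ``entanglement principles'' \cite{Ent} separate different powers of a single operator, in part also through spherical means. In Euclidean space they need decay assumptions, but they assume a relation only on an open set, whereas we have one on all of space. The rank condition itself has the form of Edmonds' matroid partition condition \cite{Edm}. We prove directly the version that we use.

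\section{Field Theory Treatment}

\subsection{Wave functions and the rank criterion}

The mass matrix can be written as
\[
M=U\,{\rm diag}(m_1,\dots,m_N)\,V^\dagger , \tag{2.1}
\]
with $U,V$ unitary and $m_j\ge0$. For positive Hermitian $M$ one may take $V=U$, and for Majorana fields $V=U^*$. The masses are assumed to be distinct throughout. The free fields $\psi_j$ of mass $m_j$ are quantized in the usual Fock space.

As in Ref.~\cite{Sas}, the wave functions of a one-particle state $|\Phi\rangle$ are the matrix elements $\langle0|\hat\psi_j({\bf x},t)|\Phi\rangle$. Let $L_j,R_j$ be their chiral two-spinor components at $t=0$, and put
\[
D=-i\,\boldsymbol\sigma\cdot\nabla,\qquad E_j=(m_j^2-\nabla^2)^{1/2}. \tag{2.2}
\]
These operators commute. At momentum of modulus $k$ and helicity $h=\pm1$ they are the numbers $hk$ and $E_j(k)=\sqrt{k^2+m_j^2}$. For Dirac and Majorana fields alike, the one-particle states correspond isometrically to the space ${\cal K}$ of square-integrable solutions of
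\[
m_jR_j=(E_j+D)L_j,\qquad m_jL_j=(E_j-D)R_j . \tag{2.3}
\]
The wave function $\psi_\alpha$ of flavor $\alpha$ has the components
\[
L_\alpha=\sum_jU_{\alpha j}L_j,\qquad R_\alpha=\sum_jV_{\alpha j}R_j . \tag{2.4}
\]

Let $A$ be a set of $n\ge1$ flavors. We say that $A$ is \emph{absent} from an open set $O\subset\mathbb R^3$ if $L_\alpha=R_\alpha=0$ almost everywhere in $O$ for all $\alpha\in A$. For a set $S$ of mass labels, let $U_{A,S}$ and $V_{A,S}$ be the submatrices with rows in $A$ and columns in $S$, and define
\[
\Delta_S=|S|-\rk U_{A,S}-\rk V_{A,S},\qquad \Delta=\max_{S\neq\emptyset}\Delta_S . \tag{2.5}
\]
By a state we mean a nonzero element of ${\cal K}$.

\medskip\noindent{\bf Theorem.} {\it Let the masses be distinct. If one of them is zero, assume that $V=U$ or $V=U^*$.
\begin{itemize}
\item[(i)] If $\Delta>0$, there are states in which $A$ is absent from all of $\mathbb R^3$.
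\item[(ii)] If $\Delta=0$, there is no such state, but for every ball there is a state in which $A$ is absent from the exterior of that ball.
\item[(iii)] If $\Delta<0$, there is no state in which $A$ is absent from a nonempty open set.
\end{itemize}}

By covariance, $t=0$ can be replaced by any spacelike hyperplane. The proof occupies the next three subsections.

\subsection{Independence of the energies}

For $I\subset\{1,\dots,N\}$ we write $E_I=\prod_{j\in I}E_j$, with $E_\emptyset=1$, and similarly for other indexed quantities.

\medskip\noindent{\bf Lemma 1.} {\it Let $Y_j=E_j+\kappa_jD$ with constants $\kappa_j$; one mass may be zero. Let $g_I$ be square-integrable two-spinors that all vanish on the same nonempty open set $O$. If $\sum_IY_Ig_I=0$ on $\mathbb R^3$, then every $g_I$ is zero.}

\medskip\noindent{\it Proof.} Convolution with a smooth bump of small support preserves the hypotheses on a smaller $O$. It is injective, because the Fourier transform of the bump is nonzero almost everywhere. We may therefore assume that all derivatives of the $g_I$ are square integrable.

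Expanding the products gives $\sum_IE_Ig'_I=0$, where $g_I'$ is $g_I$ plus differential operators applied to the $g_J$ with $J\supsetneq I$. The $g_I'$ vanish on $O$. If they are all zero, so are the $g_I$, by descending induction on $|I|$. It is thus enough to treat $\kappa_j=0$ and scalar functions. We choose the origin so that $O$ contains the ball $|{\bf x}|<\rho$.

Let $h_I(r)$ be $r$ times the mean of $g_I$ over the sphere $|{\bf x}|=r$. It vanishes for $r<\rho$. Its derivative of order $2l$ is obtained in the same way from $(\nabla^2)^lg_I$, and so is square integrable. The function
\[
F_I(k)=\int_\rho^\infty h_I(r)\,e^{ikr}\,dr \tag{2.6}
\]
is holomorphic for ${\rm Im}\,k>0$ and has boundary values in the $L^2$ sense. Integrating by parts $2N$ times and using the Schwarz inequality,
\[
|F_I(k)|\le C\,|k|^{-2N}\,({\rm Im}\,k)^{-1/2}\,e^{-\rho\,{\rm Im}\,k}. \tag{2.7}
\]
The mean of the Fourier transform $\tilde g_I$ over the sphere $|{\bf p}|=k$ is $(2\pi/ik)[F_I(k)-F_I(-k)]$. The hypothesis therefore gives
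\[
\sum_IE_I(k)F_I(k)=\sum_IE_I(k)F_I(-k)\qquad\text{for almost all }k>0. \tag{2.8}
\]

The roots $E_j(k)$ extend holomorphically to ${\rm Re}\,k>0$. In this half-plane define $\Theta(k)$ as the left side of Eq.~(2.8) for ${\rm Im}\,k>0$, and as the right side for ${\rm Im}\,k<0$. The boundary values agree locally in $L^2$, so Morera's theorem makes $\Theta$ holomorphic in the whole half-plane. By Eq.~(2.7),
\[
|\Theta(k)|\le C\,|{\rm Im}\,k|^{-1/2}e^{-\rho|{\rm Im}\,k|}\qquad({\rm Re}\,k\ge1).
\]
The singularity of this bound is integrable. The mean value property on unit discs then gives $|\Theta(k)|\le C'e^{-\rho|{\rm Im}\,k|}$ for ${\rm Re}\,k\ge2$.

A function that is bounded and holomorphic on ${\rm Re}\,k\ge2$, and not identically zero, satisfies \cite{Koo}
\[
\int_{-\infty}^{\infty}\frac{\log|\Theta(2+iy)|}{1+y^2}\,dy>-\infty .
\]
Our bound makes this integral diverge. Hence $\Theta\equiv0$.

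In particular $\sum_IE_IF_I=0$ in the first quadrant. The $F_I$ are single-valued in the upper half-plane. If $m_j>0$, continuation around $k=im_j$ reverses the sign of $E_j$ and of no other root, since the masses are distinct. If $m_j=0$, then $E_j(k)=k$, and we use instead the vanishing of $\Theta$ in the fourth quadrant. It says that $\sum_IE_I(-k)F_I(k)=0$ in the second quadrant, where $E_j(-k)=-k$. Continued to the first quadrant, this is the relation with $E_j$ reversed; the signs of the other roots can again be changed at will. Thus
\[
\sum_I\epsilon_IE_I(k)F_I(k)=0\qquad\text{for all }\epsilon\in\{\pm1\}^N . \tag{2.9}
\]
Multiplying by $\epsilon_J$ and summing over $\epsilon$ gives $F_J=0$ for every $J$.

So $\tilde g_J$ has mean zero on almost every sphere $|{\bf p}|=k$. The hypotheses also hold after any partial derivative is applied to all the $g_I$. Therefore $\tilde g_J$ is orthogonal to all polynomials on almost every such sphere, and $g_J=0$. $\square$

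\medskip
For the positive masses and any signs $\epsilon_j$, define
\[
Z_j=\frac{E_j+D}{m_j},\qquad Z_j^\epsilon=\frac{\epsilon_jE_j+D}{m_j}. \tag{2.10}
\]
We call a polynomial \emph{multi-affine} if it has degree at most one in each variable.

\medskip\noindent{\bf Lemma 2.} {\it If $P$ is a nonzero multi-affine polynomial, then for each helicity and each $\epsilon$ the symbol of $P(Z^\epsilon)$ has only isolated zeros in $k>0$. In particular $P(Z^\epsilon)$ is injective.}

\medskip\noindent{\it Proof.} The symbol is analytic in $k>0$. If it vanished identically, continuation around the points $im_j$ would make it vanish for all choices of signs. Then $P$ would vanish on a Cartesian product of two-point sets, which forces a multi-affine polynomial to be zero. $\square$

\subsection{Proof of the criterion for positive masses}

Equation (2.3) now reads $R_j=Z_jL_j$. Let $u_j,v_j\in\mathbb C^n$ be the $j$th columns of $U$ and $V$, restricted to the rows $A$. Let $T(z)$ be the $2n\times N$ matrix with columns
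\[
t_j=(u_j,\;z_jv_j), \tag{2.11}
\]
where $z_1,\dots,z_N$ are independent variables. Each $z_j$ occurs in one column only, so all minors of $T$ are multi-affine. The wave functions of the flavors in $A$ form the vector
\[
G=(L_\alpha,R_\alpha)_{\alpha\in A}=T(Z)L,\qquad L=(L_1,\dots,L_N). \tag{2.12}
\]
Let $W_S\subset\mathbb C^{2n}$ be spanned by the vectors $(u_j,0)$ and $(0,v_j)$ with $j\in S$. Then $\Delta_S=|S|-\dim W_S$. Below, linear dependence of columns is meant over the field of rational functions of $z$.

\medskip\noindent{\bf Lemma 3.} {\it Let $w(z)\ne0$ be a vector of rational functions such that $T(z)w(z)=\xi$ is constant, and let $S=\{j:w_j\not\equiv0\}$. Then $\xi\in W_S$ and $\Delta_S\ge0$. If $\xi=0$, then $\Delta_S>0$.}

\medskip\noindent{\it Proof.} Differentiation with respect to $z_j$ gives
\[
w_j\,(0,v_j)=-\sum_{i\in S}\frac{\partial w_i}{\partial z_j}\,t_i . \tag{2.13}
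\]
For $j\in S$, the span of the columns $t_i$, $i\in S$, therefore contains $(0,v_j)$, and also $(u_j,0)=t_j-z_j(0,v_j)$. These $|S|$ columns thus span exactly $W_S$, so $|S|\ge\dim W_S$. If $\xi=0$ they are dependent, and the inequality is strict. $\square$

\medskip\noindent{\it Case $\Delta>0$.} For some $S$ the columns $t_j$, $j\in S$, outnumber the dimension of $W_S$, so they are dependent. Cramer's rule gives a vector $w(z)\neq0$ of minors with $Tw=0$. Take a nonzero Schwartz two-spinor $f$ and set $L_j=w_j(Z)f$, $R_j=Z_jL_j$. This element of ${\cal K}$ is nonzero by Lemma 2, and it has $G=0$. This proves (i).

\medskip\noindent{\it Case $\Delta\le0$.} By Lemma 3 the columns of $T$ are independent, so some $N\times N$ minor is a nonzero polynomial. By Lemma 2, $T(Z)$ is injective at almost every momentum. Hence $G\ne0$ in every state. This is the first part of (ii).

\medskip\noindent{\it Case $\Delta=0$.} Choose $S\neq\emptyset$ with $\Delta_S=0$, and a nonzero $\xi\in W_S$. In a constant basis of $W_S$ the columns $t_j$, $j\in S$, form a square matrix. Its determinant $P(z)$ is multi-affine and, by the preceding case, nonzero. The adjugate matrix gives a polynomial vector $q(z)$, supported in $S$, with $Tq=P\xi$. Consider the product over all choices of signs,
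\[
{\cal N}=\prod_{\epsilon}P(Z^\epsilon). \tag{2.14}
\]
It is even in each $E_j$, and $E_j^2=D^2+m_j^2$. So ${\cal N}$ is a polynomial in $D$, that is, a differential operator. For a nonzero smooth two-spinor $f$ supported in the given ball, set
\[
L_j=q_j(Z)\prod_{\epsilon\ne(+,\dots,+)}P(Z^\epsilon)\,f,\qquad R_j=Z_jL_j . \tag{2.15}
\]
These are Schwartz functions, and $G=\xi\otimes{\cal N}f$. Thus $G$ is supported in the ball, and it is nonzero by Lemma 2. This completes (ii).

\medskip\noindent{\it Case $\Delta<0$.} Suppose that $G$ vanishes on an open set $O\neq\emptyset$ in some state. Append a column $\xi\in\mathbb C^{2n}$ to $T(z)$. Every $(N+1)\times(N+1)$ minor of the enlarged matrix has the form
\[
\sum_Iz_I\,\lambda_I(\xi), \tag{2.16}
\]
where the $\lambda_I$ are linear forms with constant coefficients. The minor vanishes identically when $\xi$ is one of the columns $t_j$. Since the $Z_j$ commute, Eq.~(2.12) gives
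\[
\sum_IZ_I\,\lambda_I(G)=0\quad\text{on }\mathbb R^3 . \tag{2.17}
\]
The functions $\lambda_I(G)$ are square integrable and vanish on $O$. By Lemma 1 they vanish almost everywhere.

We know that $G\ne0$. We can therefore choose a point and a spinor index at which the value $\xi$ of $G$ is nonzero and is annihilated by all the $\lambda_I$ of all the minors. For this constant $\xi$ the minors (2.16) vanish identically in $z$. Since $T$ has rank $N$, it follows that $\xi=T(z)w(z)$ for a rational vector $w\ne0$. Lemma 3 now gives $\Delta\ge0$, a contradiction. This proves (iii).

\subsection{A massless neutrino}

Let $m_1=0$, and let $V=U$ or $V=U^*$. Then $U_{A,S}$ and $V_{A,S}$ have a common rank $r(S)$. The helicity projectors are $\Pi_\pm=(E_1\pm D)/2E_1$, and Eq.~(2.3) says that $L_1$ has negative and $R_1$ positive helicity.

Let $T^-$ and $T^+$ be obtained from $T$ by replacing the first column with $(u_1,0)$ and $(0,v_1)$ respectively. Then $\Pi_\pm G$ is $T^\pm(Z)$ applied to the independent amplitudes of helicity $\pm$. Lemma 3 holds for $T^\pm$, with the first column needing no differentiation. In it $W_S$ is replaced by the subspace $W_S^\pm$ in which the unused one of $(u_1,0)$, $(0,v_1)$ is left out of the spanning set, and $\Delta_S$ is replaced by
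\[
\Delta'_S=|S|-r(S)-r(S\setminus\{1\})\ \ge\ \Delta_S . \tag{2.18}
\]
Removing one column lowers a rank by at most one. Hence $\Delta'_S$ equals either $\Delta_S$ or $\Delta_{S\setminus\{1\}}$, where $\Delta_\emptyset=0$.

If $\Delta>0$, some $\Delta'_S$ is positive, and the construction for (i) applies to $T^-$ with $\Pi_-f\neq0$ in place of $f$. If $\Delta\le0$, all $\Delta'_S\le0$. Both $T^\pm$ then have independent columns, and $G\neq0$ in every state.

If $\Delta=0$, choose $S$ and $\xi$ as before. The columns of either $T^\pm$ labelled by $S$ form a basis of $W_S$. This gives two differential operators ${\cal N}^\pm$ as in Eq.~(2.14), the signs now referring to the positive masses only. For the amplitudes of helicity $\pm$, use the construction (2.15) for $T^\pm$, with ${\cal N}^\mp\Pi_\pm f$ in place of $f$. The sum of the two helicities has $G=\xi\otimes{\cal N}^+{\cal N}^-f$, which is nonzero and supported in the ball.

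If $\Delta<0$, the only nonempty set that can have $\Delta'_S\ge0$ is $S=\{1\}$. In place of Eq.~(2.17), the minors of the enlarged $T^\pm$ give
\[
(E_1\pm D)\sum_{I\subset\{2,\dots,N\}}Z_I\,\lambda^\pm_I(G)=0 . \tag{2.19}
\]
If $G$ vanishes on an open set, Lemma 1 with $\kappa_1=\pm1$ gives $\lambda_I^\pm(G)=0$. A nonzero value $\xi$ of $G$ then lies in the range of both $T^+$ and $T^-$. By Lemma 3 it is a multiple of both $(u_1,0)$ and $(0,v_1)$, which is impossible. The proof of the theorem is complete.

\subsection{Two, three and $N$ flavors}

In this subsection and the next we take $V=U$ or $V=U^*$.

A state has the pure flavor $\alpha$ in $O$ if the set $A$ of all other flavors is absent from $O$. Let $J=\{j:U_{\alpha j}\ne0\}$. By unitarity, the vectors annihilated by the rows $A$ of $U$ are the multiples of $(U^*_{\alpha j})_j$. So $\rk U_{A,S}$ is $|S|-1$ if $S\supset J$, and $|S|$ otherwise. It follows that
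\[
\Delta=\begin{cases}\phantom{-}1,&|J|=1,\\ \phantom{-}0,&|J|=2,\\ -1,&|J|\ge3 .\end{cases} \tag{2.20}
\]

The model of Ref.~\cite{Sas} has $|J|=2$, and here the locally pure states can be written down. For $m_1>m_2>0$ the mixing is $\psi_e=c\,\psi_1+s\,\psi_2$, $\psi_\mu=s\,\psi_1-c\,\psi_2$, with $c^2+s^2=1$ and $\delta=sc\,(m_1-m_2)$. In the standard Dirac representation take the positive-energy packets
\[
\psi_1=c\begin{pmatrix}(E_1+m_1)\chi\\ D\chi\end{pmatrix},\qquad
\psi_2=s\begin{pmatrix}(E_2+m_2)\chi\\ D\chi\end{pmatrix}, \tag{2.21}
\]
with $\chi=(E_1+E_2)(E_1+E_2+m_1+m_2)^{-1}f$. Since $E_1-E_2=(m_1^2-m_2^2)/(E_1+E_2)$, we find
\[
\psi_\mu({\bf x},0)=\delta\begin{pmatrix}f({\bf x})\\0\end{pmatrix}. \tag{2.22}
\]
The smooth two-spinor $f\ne0$ may have arbitrarily small support. Outside this support $\psi_\mu$ is zero, while $\psi_e$ vanishes on no open set there, by (iii) applied to $A=\{e,\mu\}$.

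For three neutrinos, oscillation data give distinct masses and nine nonzero elements $U_{\alpha j}$ \cite{Fit}. Then $\Delta=-1$ for each $\alpha$, and \emph{every state contains at least two flavors in every open region of space, at every time}. This holds for either mass ordering and all values of the phases, and also if the lightest neutrino is massless. For the electron flavor it depends on $U_{e3}\ne0$: with $U_{e3}=0$ one would be in case (ii).

For general $N$, suppose that no minor of $U$ vanishes. Then $\rk U_{A,S}=\min(n,|S|)$ and
\[
\Delta=\max(-1,\;N-2n). \tag{2.23}
\]
The least number of flavors that can be present in an open region is therefore exactly $\lceil N/2\rceil$. In the whole of space it is exactly $\lfloor N/2\rfloor+1$.

\medskip\noindent{\it Stability.} Let $\Delta<0$. Fix a nonempty open set $O$, a ball $B$, and numbers $E_0,\eta>0$. Then there is an $\varepsilon>0$ such that
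\[
\sum_{\alpha\in A}\int_O|\psi_\alpha|^2\,d^3x\ \ge\ \varepsilon \tag{2.24}
\]
for all normalized states with mean energy at most $E_0$ and probability at least $\eta$ in $B$. If not, there is a sequence of such states along which the left side tends to zero. It is bounded in the Sobolev space $H^{1/2}$. A subsequence converges weakly in ${\cal K}$ and, by Rellich's theorem, strongly in $L^2(B)$. The limit is nonzero and has $A$ absent from $O$, contrary to (iii). This argument gives no value for $\varepsilon$.

\medskip\noindent{\it Many-particle states.} Let $\Lambda$ be the orthogonal projection onto ${\cal K}$. Statement (iii) says that the vectors $\Lambda f$ are dense in ${\cal K}$, where $f$ runs over the test functions supported in $O$ with flavors in $A$. The neutrino annihilation part of the field smeared with $f$ is $a(\Lambda f)$, and $\|a(\phi)\|=\|\phi\|$. A Fock vector annihilated by all these operators is therefore annihilated by every $a(\phi)$, and contains no neutrino. So in any state that contains neutrinos, some flavor in $A$ has a nonzero absorption amplitude in $O$. The same holds for antineutrinos, because charge conjugation replaces $(U,V)$ by $(V^*,U^*)$ and preserves $\Delta$.

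\medskip\noindent{\it Chirality.} For Majorana neutrinos both $L_\alpha$ and $R_\alpha$ enter the charged current. For Dirac neutrinos only $L_\alpha$ does, and the flavor labels of the right-handed fields are a convention. The left-handed components alone can always be made pure at $t=0$, by taking $L_j=U^*_{\alpha j}f$ with a smooth $f$ of negative helicity. There is, however, a form of the theorem that involves only left-handed fields. The equation of motion is
\[
i\partial_tL_\alpha=-DL_\alpha+\sum_jU_{\alpha j}m_jR_j . \tag{2.25}
\]
The condition $L_\alpha=\partial_tL_\alpha=0$ on $O$ is thus absence with $V_{\alpha j}$ replaced by $U_{\alpha j}m_j$. Unitarity was not used in Sec.~2.3. For positive masses the theorem therefore applies to this condition too, with $\Delta_S=|S|-2\rk U_{A,S}$.

\subsection{The least wrong-flavor probability}

For the whole of space the optimal bound can be computed exactly. At momentum $k$ and negative helicity, the normalized spinor of mass $m_j$ has chiral components $(\cos\varphi_j,\sin\varphi_j)$, with $\cos2\varphi_j=k/E_j$ and $\sin2\varphi_j=m_j/E_j$. For positive helicity the two components are exchanged, which does not affect the result.

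A superposition with normalized amplitudes $x\in\mathbb C^N$ has flavor $\alpha$ with probability $|Xx|^2$. Here $X$ is the $2\times N$ matrix with columns $(U_{\alpha j}\cos\varphi_j,\,V_{\alpha j}\sin\varphi_j)$. Since $|V_{\alpha j}|=|U_{\alpha j}|$,
\[
XX^\dagger=\frac12\begin{pmatrix}1+a&b\\ b^*&1-a\end{pmatrix},\qquad
a=\sum_j|U_{\alpha j}|^2\frac{k}{E_j},\quad b=\sum_jU_{\alpha j}V^*_{\alpha j}\frac{m_j}{E_j}. \tag{2.26}
\]
The maximum of $|Xx|^2$ is the larger eigenvalue of this matrix. Different momenta and helicities are orthogonal. A state with distribution $\varrho(k)\,dk$ of the modulus of the momentum therefore satisfies, at every time,
\[
\sum_{\beta\ne\alpha}\int|\psi_\beta|^2d^3x\ \ge\ \int\varepsilon_\alpha(k)\,\varrho(k)\,dk,\qquad
\varepsilon_\alpha(k)=\frac{1-\sqrt{a^2+|b|^2}}{2}. \tag{2.27}
\]
For every $\varrho$, equality is attained at $t=0$ by choosing $x$ at each momentum as a top eigenvector of $X^\dagger X$.

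When $k$ is much larger than the largest mass $m$, expansion of $a$ and $b$ gives
\[
\varepsilon_\alpha(k)=\frac{(MM^\dagger)_{\alpha\alpha}-|M_{\alpha\alpha}|^2}{4k^2}+O\!\left(\frac{m^4}{k^4}\right). \tag{2.28}
\]
In the model of Ref.~\cite{Sas} the leading term is $\delta^2/4k^2$. For the Majorana electron neutrino it is $(m_\beta^2-m_{\beta\beta}^2)/4k^2$, where $m_\beta^2=\sum_j|U_{ej}|^2m_j^2$ and $m_{\beta\beta}=|\sum_jU_{ej}^2m_j|$ are the effective masses of single and neutrinoless double beta decay. Terms of this size are known for particular states, as initial flavor violation \cite{BGN} and as zero-distance neutrino--antineutrino transitions \cite{Xing}. Equation (2.27) shows that no choice of state can reduce them further.

These results concern free fields in the vacuum of the mass eigenstates, with flavor defined through the wave functions (2.4). They do not address flavor charges defined on a different vacuum \cite{BV}. The unavoidable impurity (2.28) is far too small to affect the usual oscillation formula at experimental energies.

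\end{document}
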